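\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\pvV}{\mathbf{V}}
\newcommand{\pvER}{\mathbf{ER}}
\newcommand{\GR}{\mathrel{\mathcal{R}}}
\newcommand{\lgR}{\leq_{\mathcal{R}}}
\newcommand{\slgR}{<_{\mathcal{R}}}
\newcommand{\eqII}{\equiv_{\mathrm{II}}}
\newcommand{\BII}[1]{[#1]_{\mathrm{II}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KG}{\mathrm{K}_{\mathbf{G}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\PER}{\mathcal{P}_{\mathbf{ER}}}
\newcommand{\CER}{\mathcal{C}_{\mathbf{ER}}}
\newcommand{\Nrv}{\mathrm{Nrv}}
\newcommand{\rlm}{\rightsquigarrow}

\title{A short proof that $\mathbf{ER}$ has decidable pointlikes}
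\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Henckell and Herman's effective description of the $\mathbf{ER}$-pointlike subsets of a finite semigroup.
The relational morphism which computes them comes from a greedy automaton: its states are sets, and on reading a letter it multiplies by that letter and then enlarges the result as far as right multiplication allows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a pseudovariety $\pvV$ and a finite semigroup $S$.
The \textit{$\pvV$-pointlike} subsets of $S$ are the non-empty subsets which every relational morphism from $S$ to a member of $\pvV$ relates to a single point.
One says that $\pvV$ has \textit{decidable pointlikes} when these subsets can be computed from $S$.

Henckell and Herman \cite{HH-ER} proved that this is the case for the pseudovariety $\pvER$ of finite semigroups whose idempotents generate an $\mathcal{R}$-trivial subsemigroup.
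They showed that the $\pvER$-pointlikes are obtained from the singletons by closing under products, subsets, and unions of type-II classes of idempotents, and they constructed a relational morphism which witnesses this.
We reprove all of these assertions (Theorem \ref{thm:main}) directly from the definitions.

To our knowledge, the only earlier proof is that of \cite{HH-ER}.
Its upper bound uses activators to define and iterate an operator which enlarges sets, and extends a family of partial injections to permutations.
It then builds an automaton whose states consist of a set and two such permutations, embeds this automaton in a wreath product, and applies the equality $\pvER = \mathbf{R} \ast \mathbf{G}$.
Its lower bound relies on Tilson's theorem on injective congruences \cite{TILSON} and on the theory of moduli from \cite{HH-GEN}.

Two observations shorten the upper bound.
First, if $X \subseteq XA$ then $XA \subseteq XA^\omega$.
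So a largest enlargement of $X$ by right multiplication is reached in one step, by an idempotent, and no enlarging operator needs to be designed or analyzed.
Second, the sets which cannot be enlarged already serve as states, with no permutations attached.
The letters act injectively on them within each $\mathcal{R}$-class, and membership in $\pvER$ follows without any group or wreath product.
For the lower bound, we name a point which is related to the whole type-II class of $x$: any $\lgR$-minimal element related to $x$ will do.

\subsection{Organization of paper}
Notation is fixed in Section \ref{section:prelim}.
Section \ref{section:type2} proves the few facts about the type-II partition that we use.
These facts are known (see \cite{RT, TILSON} and \cite[Section~3]{HH-ER}), and each takes only a few lines.
Section \ref{section:lower} recalls the candidate $\CER$ of \cite{HH-ER} and shows that its members are pointlike.

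The automaton is built in Section \ref{section:automaton}.\footnote{The plan of multiplying by a letter and then ``blowing up'' goes back to Henckell \cite{HENCKELL}; see also \cite{HRS, GS}.
Blowing up on the right by idempotents, until a set contains its whole type-II class, is the idea of \cite[Section~6]{HH-ER}.
What is new in our automaton is the greedy choice and the absence of group coordinates.}
Section \ref{section:upper} checks that its transition semigroup lies in $\pvER$ and deduces the theorem.

\section{Preliminaries} \label{section:prelim}

\begin{notation}
Semigroups are finite, and functions are written on the right.
For a semigroup $T$ we use the following conventions.
\begin{itemize}
\item $T^I$ is $T$ with a new identity $I$ adjoined, and $E(T)$ is its set of idempotents.
\item $\omega$ is a positive integer such that $x^\omega$ is idempotent for every $x$ in the semigroups under discussion, and $x^0 = I$.
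\item For $x, y \in T^I$, we write $x \lgR y$ if $x \in yT^I$.
The associated equivalence and strict order are $\GR$ and $\slgR$.
\end{itemize}
We use without comment that if $x \lgR y \lgR z$ and $x \GR z$, then $y \GR z$.
In particular, $xst \GR x$ implies $xs \GR x$.
\end{notation}

\subsection{Complexes}
The non-empty subsets of a semigroup $S$ form a semigroup $\Po(S)$ under the product $XY = \{ xy \mid x \in X,\ y \in Y \}$, which respects inclusion in both variables.
Following \cite{HH-GEN}, we call a subsemigroup of $\Po(S)$ an \textbf{$S$-complex} if it contains all singletons and all non-empty subsets of its members.

\subsection{Relational morphisms and pointlikes}
A \textbf{relational morphism} $\rho : S \rlm V$ is a subsemigroup of $S \times V$ which projects onto $S$.
Its \textbf{fibers} are the sets $(v)\rho^{-1} = \{ s \mid (s, v) \in \rho \}$, and its \textbf{nerve} is
    \[
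        \Nrv(\rho) = \{ X \in \Po(S) \mid X \subseteq (v)\rho^{-1} \text{ for some } v \in V \}.
    \]
The fibers cover $S$ and satisfy $(v)\rho^{-1} \cdot (w)\rho^{-1} \subseteq (vw)\rho^{-1}$, so $\Nrv(\rho)$ is an $S$-complex.
The \textbf{$\pvER$-pointlike} subsets of $S$ are the members of
    \[
        \PER(S) = \bigcap \{ \Nrv(\rho) \mid \rho : S \rlm V \text{ with } V \in \pvER \}.
    \]

\section{The type-II partition} \label{section:type2}

\begin{defn}
Let $T$ be a semigroup.
Call $(s, t)$ a \textbf{weak pair} if $sts = s$ or $tst = t$; in either case $st$ is idempotent.
The \textbf{type-II subsemigroup} $\K(T)$ is the least subsemigroup of $T$ which contains $E(T)$ and is closed under \textbf{weak conjugation}, that is, under $a \mapsto sat$ for every weak pair $(s, t)$.
For $x, y \in T^I$, put
    \[
        x \eqII y
            \quad \Longleftrightarrow \quad
        y \in x\K(T)^I \text{ and } x \in y\K(T)^I,
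    \]
and write $\BII{x}$ for the \textbf{type-II class} of $x$.
\end{defn}

\subsection{}
Clearly $x \eqII y$ implies $x \GR y$, and $I$ is alone in its class.
The monoid $\K(T)^I$ is closed under weak conjugation in $T^I$: if $a = I$ then $sat$ is idempotent, and if one member of a weak pair is $I$ then both members are idempotent.

\begin{lem} \label{lem:idempotent}
Let $x \in T^I$ and $e \in E(T^I)$ satisfy $xe \GR x$. Then
\begin{enumerate}
\item $xe \eqII x$; and
\item if $T \in \pvER$, then $xe = x$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x = xeu$ and put $f = (eu)^\omega$, so that $xf = x$ and $ef = f$.
Then $(xe)f = x$, which gives (1).
Also $(fe)f = f$, so $fe$ and $f$ are $\mathcal{R}$-equivalent in $\langle E(T) \rangle^I$.
If $T \in \pvER$ they are equal, and $xe = xfe = xf = x$.
\end{proof}

\begin{lem} \label{lem:cancel}
Let $x, y, s \in T^I$ satisfy $xs \GR x$ and $ys \GR y$.
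If $xs \eqII ys$, then $x \eqII y$.
\end{lem}

\begin{proof}
Write $y = ysu$ and put $t = u(su)^{2\omega - 1}$, so that $yst = y$ and $tst = t$.
Choose $a \in \K(T)^I$ with $ys = xsa$.
Then $y = x(sat) \in x\K(T)^I$.
By symmetry, $x \in y\K(T)^I$.
\end{proof}

\begin{lem} \label{lem:stabilizer}
For every $x \in T^I$ there is $e \in E(T^I)$ with $\BII{x} \subseteq x \cdot \BII{e}$.
\end{lem}

\begin{proof}
In the monoid $N = \{ a \in \K(T)^I \mid xa = x \}$, choose $e$ with $eN$ minimal under inclusion.
Passing to $e^\omega$, we may assume that $e$ is idempotent.
Suppose $y = xa$ and $x = yb$ with $a, b \in \K(T)^I$.
Then $ab \in N$, so minimality gives $e \in eabN$.
Hence $ea \eqII e$, and $y = x(ea)$.
\end{proof}

\begin{lem} \label{lem:lift}
Given a relational morphism $\rho : T \rlm V$ and a weak pair $(s, t)$ in $T$, there are $(s, p), (t, q) \in \rho$ with $pq$ idempotent.
\end{lem}

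\begin{proof}
Take any $(s, p), (t, q) \in \rho$.
If $sts = s$, replace $p$ by $(pq)^{\omega - 1}p$, which is related to $(st)^{\omega - 1}s = s$.
Otherwise replace $q$ by $q(pq)^{\omega - 1}$, which is related to $t(st)^{\omega - 1} = t$.
\end{proof}

\begin{rmk}
In \cite{HH-ER}, $\K(T)$ is identified with the group kernel $\KG(T)$, the set of elements related to $1$ by every relational morphism to a finite group.
That $\K(T) = \KG(T)$ is Ash's theorem \cite{ASH}.
We never use it, and it is not even needed to see that the two semigroups define the same partition.
Here is the classical argument (cf.\ \cite{RT, TILSON}), on which nothing below depends.

Lemma \ref{lem:lift} shows that $\KG(T)$ contains $E(T)$ and is closed under weak conjugation, so $\K(T) \subseteq \KG(T)$.
It therefore suffices to show that $xa \eqII x$ whenever $a \in \KG(T)$ and $xa$ lies in the $\mathcal{R}$-class $R$ of $x$.
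Let $y, z, ys, zs \in R$ with $y \eqII z$, say $z = yb$ with $b \in \K(T)^I$.
For $t$ as in the proof of Lemma \ref{lem:cancel} we have $zs = ys(tbs)$, so by symmetry $ys \eqII zs$.
Together with Lemma \ref{lem:cancel}, this shows that $\BII{y} \mapsto \BII{ys}$, for $y, ys \in R$, is a partial injection on the classes in $R$.
Extend it to a permutation $g_s$.
The pairs $(s, g_s)$ generate a relational morphism to a group, so $a = s_1 \cdots s_n$ for some $s_i \in T$ with $g_{s_1} \cdots g_{s_n} = 1$.
Hence $\BII{xa} = \BII{x}\, g_{s_1} \cdots g_{s_n} = \BII{x}$.
\end{rmk}

\section{Lower bound} \label{section:lower}

\begin{defn}
An $S$-complex $\mathcal{D}$ is \textbf{closed} if $\bigcup \BII{E} \in \mathcal{D}$ for each idempotent $E \in \mathcal{D}$, where $\BII{E}$ is computed in the semigroup $\mathcal{D}$.
As in \cite{HH-ER}, let $\CER(S)$ be the intersection of all closed $S$-complexes (of which $\Po(S)$ is one).
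\end{defn}

\subsection{} \label{lower:closed}
If $T$ is a subsemigroup of $T'$ then $\K(T) \subseteq \K(T')$, so each type-II class of $T$ lies within one of $T'$.
Since complexes contain the non-empty subsets of their members, it follows that $\CER(S)$ is itself closed.
It is also computable, since there are finitely many $S$-complexes and each can be tested for closedness.

\begin{lem} \label{lem:classes}
Every type-II class of a semigroup $T$ is $\pvER$-pointlike.
\end{lem}

\begin{proof}
Let $x \in T$, and let $\rho : T \rlm V$ be a relational morphism with $V \in \pvER$.
Adjoin $(I, I)$ to $\rho$.
Choose $v \in V$ which is $\lgR$-minimal subject to $(x, v) \in \rho$, and put
    \[
        \Omega = \{ (y, w) \in \rho \mid y \GR x \text{ and } w \lgR v \}.
    \]
Every $(y, w) \in \Omega$ satisfies $w \GR v$.
Indeed, take $(u, r) \in \rho$ with $yu = x$; then $(x, wr) \in \rho$ and $wr \lgR w \lgR v$, so minimality applies.

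Call $a \in T^I$ \textit{invisible} if
    \[
        (y, w) \in \Omega \text{ and } ya \GR x
            \quad \Longrightarrow \quad
        (ya, w) \in \Omega.
    \]
The invisible elements form a submonoid of $T^I$, and we claim that it is closed under weak conjugation.
Let $a$ be invisible, let $(s, t)$ be a weak pair, and choose $p, q$ by Lemma \ref{lem:lift}.
Suppose that $(y, w) \in \Omega$ and $ysat \GR x$.
Then $ys \GR ysa \GR x$, so the pairs
    \[
        (ys,\ wp), \qquad (ysa,\ wp), \qquad (ysat,\ wpq)
    \]
belong in turn to $\Omega$.
In particular $wpq \GR v \GR w$.
As $pq$ is idempotent, Lemma \ref{lem:idempotent}(2) gives $wpq = w$, and so $sat$ is invisible.

Each idempotent $e = eIe$ is a weak conjugate of $I$, so all of $\K(T)^I$ is invisible.
Since $(x, v) \in \Omega$, we obtain $\BII{x} \subseteq (v)\rho^{-1}$.
\end{proof}

\begin{prop} \label{prop:lower}
For every semigroup $S$, we have $\CER(S) \subseteq \PER(S)$.
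\end{prop}

\begin{proof}
Let $\rho : S \rlm V$ with $V \in \pvER$; it suffices to show that $\Nrv(\rho)$ is closed.
The pairs $(X, v)$ with $\varnothing \neq X \subseteq (v)\rho^{-1}$ form a relational morphism $\Nrv(\rho) \rlm V$.\footnote{This is the standard device for taking unions of pointlikes; see \cite[Section~2]{GS}, where the resulting property is credited to Henckell and Rhodes.}
By Lemma \ref{lem:classes}, all members of a type-II class of $\Nrv(\rho)$ lie in a common fiber $(v)\rho^{-1}$, and hence so does their union.
\end{proof}

\section{Automaton and relational morphism} \label{section:automaton}

\subsection{}
From now on $S$ is a fixed semigroup and $M = \CER(S)^I$; the relations $\lgR$ and $\eqII$ are those of $M$.
We identify the identity of $M$ with the set $\{I\}$, so that all members of $M$ are subsets of $S^I$, multiplied as sets.
For $s \in S$, we abbreviate $X\{s\}$ to $Xs$.

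\begin{defn}
A set $X \in M$ is \textbf{full} if there is no $A \in M$ with $X \subsetneq XA$.
\end{defn}

\begin{lem} \label{lem:exists}
For each $X \in M$ there is an idempotent $F \in M$ such that $XF$ is full and contains $X$.
\end{lem}

\begin{proof}
Among the $A \in M$ with $X \subseteq XA$, which include $\{I\}$, choose one for which $XA$ has the most elements.
Then $XA$ is full.
Moreover $X \subseteq XA \subseteq XA^2 \subseteq \cdots$, so $XA = XA^\omega$ by the choice of $A$.
Take $F = A^\omega$.
\end{proof}

\begin{lem} \label{lem:unique}
If $X$ and $Y$ are full and $X \eqII Y$, then $X = Y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:stabilizer}, there is an idempotent $E \in M$ such that each member of $\BII{X}$ has the form $XA$ with $A \in \BII{E}$.
The set $U = \bigcup \BII{E}$ belongs to $M$, because $\CER(S)$ is closed (or because $U = E = \{I\}$).
Both $X$ and $Y$ are contained in $XU$.
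Since $X$ is full, $XU = X$, and therefore $Y \subseteq X$.
By symmetry, $X \subseteq Y$.
\end{proof}

\subsection{The automaton} \label{automaton:def}
For each $X \in M$, fix a full set $\overline{X} = XF$ as in Lemma \ref{lem:exists}; one can be found by a finite search.
Our automaton has as its state set the set $Q$ of full members of $M$.
The initial state is $\{I\}$, which is full because no other member of $M$ contains $I$.
A letter $s \in S$ acts by
    \[
        \tau_s : Q \longrightarrow Q,
            \qquad
        (X)\tau_s = \overline{Xs}.
    \]
The transition semigroup $V_S$ and the relational morphism $\rho_S : S \rlm V_S$ are
    \[
        V_S = \langle \tau_s \mid s \in S \rangle
            \quad \text{and} \quad
        \rho_S = \langle (s, \tau_s) \mid s \in S \rangle.
    \]

\begin{prop} \label{prop:nerve}
We have $\Nrv(\rho_S) \subseteq \CER(S)$.
\end{prop}

\begin{proof}
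The pairs $(s, \tau) \in S \times V_S$ such that $Xs \subseteq (X)\tau$ for all $X \in Q$ form a subsemigroup.
It contains each $(s, \tau_s)$, and hence all of $\rho_S$.
Taking $X = \{I\}$ shows that the fiber $(\tau)\rho_S^{-1}$ is contained in $(\{I\})\tau$, which is a member of $\CER(S)$.\footnote{In the language of \cite[Proposition~2.5]{GS}, labeling each state by itself is a flow.}
\end{proof}

\section{Upper bound} \label{section:upper}

\subsection{}
Since $\overline{Xs} \lgR Xs \lgR X$, we have $(X)\tau \lgR X$ for all $X \in Q$ and $\tau \in V_S$.
The next lemma says that $\tau$ is injective within each $\mathcal{R}$-class.

\begin{lem} \label{lem:injective}
Let $\tau \in V_S$, and let $X, Y, Z \in Q$ be $\mathcal{R}$-equivalent.
If $(X)\tau = Z = (Y)\tau$, then $X = Y$.
\end{lem}

\begin{proof}
First let $\tau = \tau_s$, so that $Z = \overline{Xs} = \overline{Ys}$.
Then $Xs$ and $Ys$ also lie in the $\mathcal{R}$-class of $Z$.
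As $Z$ is obtained from each of them by right multiplication by an idempotent, Lemma \ref{lem:idempotent}(1) gives
    \[
        Xs \eqII Z \eqII Ys.
    \]
Hence $X \eqII Y$ by Lemma \ref{lem:cancel}, and $X = Y$ by Lemma \ref{lem:unique}.

In general, write $\tau = \tau_{s_1} \cdots \tau_{s_n}$.
The runs from $X$ and from $Y$ on $s_1, \dots, s_n$ stay in the $\mathcal{R}$-class of $Z$, so the letters may be canceled one at a time, starting from the last.
\end{proof}

\begin{prop} \label{prop:ER}
The semigroup $V_S$ belongs to $\pvER$.
\end{prop}

\begin{proof}
Call $\tau \in V_S$ \textit{decreasing} if each $X \in Q$ satisfies $(X)\tau = X$ or $(X)\tau \slgR X$.\footnote{Such maps are also used in \cite[Section~8]{HH-ER}. The link between $\pvER$ and injective actions on $\mathcal{R}$-classes is classical; cf.\ \cite[Theorem~4.8.3]{QTHEORY}.}
An idempotent $\varepsilon \in V_S$ sends both $X$ and $(X)\varepsilon$ to $(X)\varepsilon$, so it is decreasing by Lemma \ref{lem:injective}.
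Products of decreasing maps are decreasing, so every member of $\langle E(V_S) \rangle$ is decreasing.

Now suppose that $\alpha\beta\gamma = \alpha$ in $\langle E(V_S) \rangle$.
For each $X \in Q$ we have
    \[
        (X)\alpha = (X)\alpha\beta\gamma \lgR (X)\alpha\beta \lgR (X)\alpha,
    \]
and so $(X)\alpha\beta = (X)\alpha$ because $\beta$ is decreasing.
Thus $\alpha\beta = \alpha$, and $\langle E(V_S) \rangle$ is $\mathcal{R}$-trivial.
\end{proof}

\begin{thm}[Henckell--Herman] \label{thm:main}
For every finite semigroup $S$,
    \[
        \PER(S) = \CER(S) = \Nrv(\rho_S),
    \]
where $\rho_S : S \rlm V_S$ is effectively constructible and $V_S \in \pvER$ is a semigroup of transformations of at most $2^{|S|}$ points.
In particular, $\pvER$ has decidable pointlikes.
\end{thm}

\begin{proof}
Propositions \ref{prop:lower}, \ref{prop:ER}, and \ref{prop:nerve} give, respectively, the three inclusions
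    \[
        \CER(S) \subseteq \PER(S) \subseteq \Nrv(\rho_S) \subseteq \CER(S).
    \]
The constructions are effective by \ref{lower:closed} and \ref{automaton:def}, and $|Q| \leq |M| \leq 2^{|S|}$.
\end{proof}

\end{document}
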